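\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\Normal}{\mathcal N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Gaussian rigidity from a single increment]{Gaussian rigidity for functions of independent variables and for isotropic fields}
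\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a single Gaussian increment forces joint Gaussianity in two general settings. Let $F_n$ be arbitrary functions of independent random variables, and resample each variable with a fixed probability in $(0,1)$. If the resulting change in $F_n$ is asymptotically Gaussian, then so is $F_n$ after centering. Moreover, finitely many such sequences are asymptotically jointly Gaussian under every nondegenerate coordinatewise coupling of their inputs. Nothing is assumed about moments, smoothness or degree. For noise stable sequences we give a necessary and sufficient condition of Lindeberg type. We then show that a continuous ergodic isotropic field on the Hilbert sphere is Gaussian as soon as one increment across an acute angle is Gaussian. Without ergodicity, we determine exactly at which sets of acute angles pairwise Gaussianity forces Gaussianity.
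\end{abstract}

\maketitle

\section{Introduction}

Gaussian marginals usually say very little about a joint law. Two kinds of additional structure are known to change this: symmetry, and bounded polynomial degree.

On the side of symmetry, Newman~\cite{Newman1} showed that an infinite exchangeable sequence with four jointly Gaussian terms is a Gaussian process, and conjectured that two terms suffice. Zheng and Zhou~\cite{ZZ} proved the conjecture by means of Hardy's uncertainty principle. Newman~\cite{Newman2} then found large classes of mixtures that are determined by three or four terms. These results concern conditionally i.i.d.\ variables. Random fields invariant under rotations of Hilbert space form a much richer class. The Gaussian ones were classified by Schoenberg~\cite{Schoenberg}, and every pointwise function of independent fields of this kind is again invariant; see Kallenberg~\cite[Chapter~8]{Kallenberg} for the related theory of rotatable functionals.

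On the side of bounded degree, Peccati and Tudor~\cite{PT}, following Nualart and Peccati~\cite{NP}, proved that componentwise normal convergence implies joint normal convergence for multiple Wiener--It\^o integrals of fixed orders with convergent covariances. De~Jong~\cite{deJong} and D\"obler and Peccati~\cite{DP} treated degenerate $U$-statistics of fixed orders under fourth moment and influence conditions. For general functions of independent variables, Chatterjee~\cite{Chatterjee1,Chatterjee2} gave sufficient conditions for asymptotic normality. In that generality, however, componentwise convergence does not imply joint convergence.

This paper connects the two subjects. Every function of independent variables generates an exchangeable sequence by partial resampling. We show that Gaussianity of one difference in this sequence controls the behavior of the function under all nondegenerate couplings. This gives a theorem of Peccati--Tudor type for arbitrary functions. The same mechanism gives a rigidity theorem for isotropic fields.

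\subsection{Main results}

For each $n$, let $F_n$ be a measurable real function of a finite family $\omega=(\omega_i)_{i\in I}$ of independent random variables with values in standard Borel spaces. The set $I$ and the laws of the $\omega_i$ may depend on $n$. We always subtract a constant so that $0$ is a median of $F_n$. A sequence of random vectors is \emph{asymptotically Gaussian} if it is tight and all its subsequential limit laws are Gaussian. Degenerate Gaussian laws are allowed throughout.

Fix $q\in(0,1)$ and hide each coordinate of $\omega$ independently with probability $1-q$. Let $\zeta$ be the result, with a symbol $*$ in the hidden positions. Filling these positions with fresh samples, again and again, gives $\omega^{(1)},\omega^{(2)},\dots$, and the values $F_n(\omega^{(1)}),F_n(\omega^{(2)}),\dots$ are exchangeable. Put
\[
 D_n=F_n(\omega^{(1)})-F_n(\omega^{(2)}),\qquad
 D_n'=F_n(\omega^{(3)})-F_n(\omega^{(4)}).
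\]
We call $D_n$ the \emph{increment at level $q$}. It is the change in $F_n$ when each coordinate is resampled with probability $1-q$. In the spirit of~\cite{BKS}, the sequence $(F_n)$ is \emph{noise stable} if $\lim_{q\uparrow1}\limsup_n\Pp(|D_n|>\delta)=0$ for every $\delta>0$.

Now let $\omega^1,\dots,\omega^k$ be inputs with the same index set and possibly different laws. A \emph{coupling} is a joint law, depending on $n$, under which the vectors $(\omega_i^1,\dots,\omega_i^k)$, $i\in I$, are independent. It is \emph{nondegenerate} if there is $r<1$ such that
\begin{equation}\label{eq:nondeg}
 \bigl\|\E[f(\omega_i^j)\mid \omega_i^l,\ l\ne j]\bigr\|_{L^2}\le r\,\|f(\omega_i^j)\|_{L^2}
\end{equation}
for all $n,i,j$ and all centered square integrable $f$. This is the maximal correlation condition used by Mossel~\cite{Mossel}.

\begin{theorem}\label{thm:main}
Suppose that each of the sequences $(F_n^1),\dots,(F_n^k)$ has an asymptotically Gaussian increment at some level in $(0,1)$. Then
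\[
 \bigl(F_n^1(\omega^1),\dots,F_n^k(\omega^k)\bigr)
\]
is asymptotically Gaussian under every nondegenerate coupling. If the sequences are noise stable, this holds under every coupling, in particular when the inputs coincide.
\end{theorem}

For example, let $\omega(t)$ evolve by resampling each coordinate at rate one. Its values at distinct times form a nondegenerate coupling. Hence a one-dimensional central limit theorem for $F_n(\omega(1))-F_n(\omega(0))$ makes all finite-dimensional distributions of $t\mapsto F_n(\omega(t))$ asymptotically Gaussian.

For noise stable sequences, the hypothesis has an equivalent form in which no Gaussian law appears. Write $u_\theta(\zeta)=\E[e^{\ii\theta F_n}\mid\zeta]$, and let $\zeta^{i\to*}$ be $\zeta$ with coordinate $i$ hidden.

\begin{theorem}\label{thm:criterion}
Let $(F_n)$ be tight and noise stable, and let $q\in(0,1)$. Then $D_n$ is asymptotically Gaussian if and only if $D_n$ and $D_n'$ are independent in every subsequential limit and
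\begin{equation}\label{eq:lindeberg}
 \sum_{i\in I}\E\bigl|u_\theta(\zeta)-u_\theta(\zeta^{i\to*})\bigr|^4\longrightarrow0
 \qquad\text{for every }\theta\in\R.
\end{equation}
\end{theorem}

Condition~\eqref{eq:lindeberg} is a nonlinear form of Lindeberg's condition. For sums, $D_n$ and $D_n'$ are automatically independent given the hidden set.

Let $\Sph$ be the unit sphere of the real Hilbert space $\ell^2$. A real random field $(X(\sigma))_{\sigma\in\Sph}$ is \emph{isotropic} if its law is invariant under the orthogonal group. We call it \emph{continuous} if it is continuous in probability. Let $\I$ be the $\sigma$-field of events determined by $X$ that are almost surely invariant. The field is \emph{ergodic} if $\I$ is trivial.

\begin{theorem}\label{thm:isotropic}
Let $X$ be a continuous isotropic field on $\Sph$, and let $\sigma_1,\dots,\sigma_4\in\Sph$ have pairwise inner products equal to $q\in(0,1)$. The following are equivalent.
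\begin{enumerate}
\item[(i)] $X(\sigma_1)-X(\sigma_2)$ is Gaussian.
\item[(ii)] $X(\sigma_1)-X(\sigma_2)$ and $X(\sigma_3)-X(\sigma_4)$ are independent.
\item[(iii)] Given $\I$, the field $X$ is Gaussian, and the conditional variance of $X(\sigma_1)-X(\sigma_2)$ is almost surely constant.
\end{enumerate}
In particular, an ergodic field satisfying \textup{(i)} or \textup{(ii)} is Gaussian.
\end{theorem}

\begin{corollary}\label{cor:pairs}
For $Q\subset(0,1)$, the following are equivalent.
\begin{enumerate}
\item[(i)] Every continuous isotropic field on $\Sph$ such that $(X(\sigma),X(\tau))$ is Gaussian whenever $\langle\sigma,\tau\rangle\in Q$ is a Gaussian field.
\item[(ii)] $\sum_{q\in Q}(1-q)=\infty$.
\end{enumerate}
In particular, every pairwise Gaussian continuous isotropic field on $\Sph$ is Gaussian.
\end{corollary}

Corollary~\ref{cor:euclid} gives a version for fields indexed by all of $\ell^2$.

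\begin{remark*}
(i) In Theorem~\ref{thm:main}, it is not enough that the functions themselves be asymptotically Gaussian. Let $G_n$ be a normalized sum of random signs, and let $h(x)=x$ for $|x|\le1$ and $h(x)=-x$ otherwise. Then $G_n$ and $h(G_n)$ are noise stable and asymptotically Gaussian, but not jointly so.

(ii) Nondegeneracy and noise stability cannot both be dropped. Let $U_n$ be a sum of $n$ independent uniform variables on $\R/\mathbb Z$, and let $h$ be the normal quantile function. Both $h(U_n)$ and $h(2U_n)$ have asymptotically Gaussian increments, but their joint law is a fixed non-Gaussian law.

(iii) Theorem~\ref{thm:isotropic} needs an acute angle, and Corollary~\ref{cor:pairs} needs infinite dimension; see Remark~\ref{rem:sharp}.
\end{remark*}

\subsection{Proof outline}

The localization argument of Zheng and Zhou shows that a Gaussian increment makes $|u_\theta|$ asymptotically constant. This identifies the law of $F_n$ given $\zeta$ up to a random shift. It says nothing about how the shift depends on $\zeta$, and that dependence is the subject of this paper.

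A tail estimate first excludes influential coordinates. We then tilt the law of the hidden coordinates in an arbitrary direction, with a complex parameter. In the limit, $u_\theta$ becomes an entire function of order at most two with constant modulus on the real axis. Such a function has no zeros, and Hadamard's theorem identifies it, much as in the theorems of Cram\'er~\cite{Cramer} and Hudson~\cite{Hudson}. It follows that the discrete Hessian of $\log u_\theta$ tends to zero in operator norm.

A small Hessian is the hypothesis of Chatterjee's second order Poincar\'e inequality~\cite{Chatterjee2}. A discrete interpolation in the same spirit shows that, under weak couplings, joint characteristic functions factor over pairs. This factorization forces Gaussianity. Analytic continuation in the strength of the coupling completes the proof.

\subsection{Organization}

Section~\ref{sec:prelim} collects facts on Gaussian laws, discrete derivatives and analytic continuation. Theorems~\ref{thm:main} and~\ref{thm:criterion} are proved in Section~\ref{sec:main}. Isotropic fields are treated in Section~\ref{sec:iso}.

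\section{Preliminaries}\label{sec:prelim}

\subsection{Recognizing Gaussian laws}

We quote the following consequence of Hardy's theorem~\cite{Hardy}.

\begin{lemma}[{Zheng and Zhou~\cite[Corollary~2.3]{ZZ}}]\label{lem:hardy}
Let $a>0$. If a positive measure $\vartheta$ on $\R$ satisfies $\vartheta\le\Normal(0,a)$ and $0\le\widehat\vartheta(t)\le e^{-at^2/2}$ for all $t$, then $\vartheta=\vartheta(\R)\,\Normal(0,a)$.
\end{lemma}

The next statement is an asymptotic form of the argument in~\cite{ZZ}. We write $\widetilde\eta$ for the reflection of a measure $\eta$.

\begin{corollary}\label{cor:hardy}
Let $\eta_n$ be random probability measures on $\R$, with smallest medians $m_n$. If $\E[\eta_n*\widetilde\eta_n]\Rightarrow\Normal(0,2s^2)$, then the translate of $\eta_n$ by $-m_n$ converges weakly to $\Normal(0,s^2)$, in probability.
\end{corollary}

\begin{proof}
The random measures $\eta_n*\widetilde\eta_n$ have tight means, so their laws are tight. A subsequential limit $\vartheta$ has nonnegative Fourier transform and mean $\Normal(0,2s^2)$. If $s>0$, Lemma~\ref{lem:hardy} applies to $\E[\ind_B\vartheta]$ for every event $B$, and gives $\vartheta=\Normal(0,2s^2)$ a.s. For $s=0$ this is immediate. Thus $\eta_n*\widetilde\eta_n\Rightarrow\Normal(0,2s^2)$ in probability.

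Along a subsequence on which this convergence is almost sure, the recentered measures are tight by the weak symmetrization inequality. Each of their limit points has median $0$, and is normal with variance $s^2$ by Cram\'er's decomposition theorem~\cite{Cramer}.
\end{proof}

For bounded complex random variables $Z_1,\dots,Z_k$ with $k\ge2$, put
\[
 \K(Z_1,\dots,Z_k)=\E\Bigl[\prod_jZ_j\Bigr]\prod_j(\E Z_j)^{k-2}-\prod_{j<l}\E[Z_jZ_l].
\]
This expression is homogeneous of degree $k-1$ in each $Z_j$. We refer to the identity $\K=0$ as \emph{pair factorization}.

\begin{lemma}\label{lem:cube}
A random vector $V\in\R^k$ with characteristic function $\chi$ is Gaussian if one of the following holds for all $\alpha,\beta,\gamma$ in a neighborhood of $0\in\R^k$.
\begin{enumerate}
\item[(a)] $\chi(\alpha+\beta+\gamma)\chi(\alpha)\chi(\beta)\chi(\gamma)=\chi(\alpha+\beta)\chi(\alpha+\gamma)\chi(\beta+\gamma)$.
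\item[(b)] The $3k$ variables $e^{\ii\alpha_jV_j}$, $e^{\ii\beta_jV_j}$, $e^{\ii\gamma_jV_j}$, $1\le j\le k$, satisfy $\K=0$.
\end{enumerate}
Conversely, every Gaussian vector satisfies \textup{(a)} for all $\alpha,\beta,\gamma$.
\end{lemma}

\begin{proof}
Let $L=\log\chi$ near $0$. Under (a), the continuous symmetric function $b(\alpha,\beta)=L(\alpha+\beta)-L(\alpha)-L(\beta)$ is locally additive in each argument, so it is bilinear near $0$. Then $L(\alpha)-b(\alpha,\alpha)/2$ is locally additive, hence linear near $0$. So $V$ has all moments and its cumulants of order at least three vanish. Therefore $V$ is Gaussian.

Under (b), $L(\alpha+\beta+\gamma)$ is locally a sum of terms, each independent of one of $\alpha,\beta,\gamma$. Take the alternating sum over the eight ways of setting some of these vectors to zero. Every such term cancels, and (a) follows. The converse is a direct computation.
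\end{proof}

\subsection{Derivatives in the hidden coordinates}

We usually omit $n$ from the notation. Let $\mu_i$ be the law of $\omega_i$, and let $\mu=\bigotimes_i\mu_i$. At level $q$, the configuration $\zeta$ has law $\bigotimes_i(q\mu_i+(1-q)\delta_*)$. Write $H=H(\zeta)$ for its hidden set, and $\zeta^{A\to x}$ for $\zeta$ with the coordinates in $A$ replaced by those of $x$. The \emph{predictor} of a measurable function $\Phi$ with $|\Phi|\le1$ is
\[
 u(\zeta)=\int\Phi(\zeta^{H\to x})\,\mu(\mathrm dx).
\]
We use the Hoeffding decomposition $f=\sum_Af_A$ of a function on a product space \cite[Chapter~8]{ODonnell}. The component $f_A$ depends only on the coordinates in $A$ and is centered in each of them. Distinct components are orthogonal.

For a bounded function $w$ of $\zeta$ and $A\subset H$, set
\[
 \partial_Aw(\zeta;x)=\sum_{B\subset A}(-1)^{|A\setminus B|}w(\zeta^{B\to x}),\qquad
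 N_d(w)^2=\sum_{A\subset H,\ |A|=d}\int|\partial_Aw(\zeta;x)|^2\mu(\mathrm dx).
\]
Since $w(\zeta^{A\to x})=\sum_{B\subset A}\partial_Bw(\zeta;x)$, we have the product rule
\begin{equation}\label{eq:leibniz}
 \partial_A(vw)=\sum_{B\cup C=A}\partial_Bv\,\partial_Cw
 =\sum_{B\subset A}\partial_Bv(\zeta;x)\,\partial_{A\setminus B}w(\zeta^{B\to x};x).
\end{equation}
If $u$ is the predictor of $\Phi$, the functions $\partial_Au(\zeta;\cdot)$ are the Hoeffding components of $x\mapsto\Phi(\zeta^{H\to x})$. Hence, for every $\zeta$,
\begin{equation}\label{eq:bessel}
 \sum_{d\ge0}N_d(u)^2\le1,\qquad N_d(|u|^2)^2\le2^d.
\end{equation}
For the second bound, apply Cauchy--Schwarz to the last sum in~\eqref{eq:leibniz}, and use the first bound at $\zeta^{B\to x}$ and then at $\zeta$.

Let $\nu$ be the sum of the measures $\mu_i$, $i\in H$, on the disjoint union of their spaces. For points $a=(i,x_i)$ and $b=(i',x_{i'})$ of this union, write
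\[
 \partial w(a)=\partial_{\{i\}}w,\qquad
 \partial^2w(a,b)=\ind_{\{i\ne i'\}}\,\partial_{\{i,i'\}}w.
\]
The symbols $\|\cdot\|_p$ and $\|\cdot\|_\op$ denote the norm of $L^p(\nu)$ and the operator norm of a kernel on $L^2(\nu)$. They depend on $\zeta$. A predictor satisfies $|\partial u|\le2$ and $\|\partial u\|_2=N_1(u)\le1$.

\begin{lemma}\label{lem:sobolev}
\textup{(a)} Every bounded $w$ satisfies $\Var w\le\frac q{1-q}\E N_1(w)^2$.

\textup{(b)} Let $u_n$ be predictors, and let $w_n=u_n$ or $w_n=|u_n|^2$. If $\Var w_n\to0$, then $\E N_d(w_n)^2\to0$ for every $d\ge1$.
\end{lemma}

\begin{proof}
When there is one coordinate,
\[
 \Var w=q\int|\partial w|^2\dd\mu-q^2\Bigl|\int\partial w\dd\mu\Bigr|^2,\qquad
 \E N_1(w)^2=(1-q)\int|\partial w|^2\dd\mu .
\]
So $q\,\E N_1(w)^2\le\Var w\le\frac q{1-q}\E N_1(w)^2$. Inequalities between nonnegative quadratic forms are preserved by tensor products. Tensorizing over a set of $d$ coordinates and summing over all such sets gives
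\[
 q^d\,\E N_d(w)^2\le\sum_A\binom{|A|}d\E|w_A|^2\le\Bigl(\frac q{1-q}\Bigr)^d\E N_d(w)^2,
\]
where the $w_A$ are the Hoeffding components for the law of $\zeta$. The case $d=1$ gives (a).

For (b), note that $\binom{|A|}d\le\varepsilon\binom{|A|}{d+1}+C_{\varepsilon,d}\ind_{\{A\ne\emptyset\}}$ for every $\varepsilon>0$. By~\eqref{eq:bessel}, the middle sum is therefore at most $C_{q,d}\,\varepsilon+C_{\varepsilon,d}\Var w_n$.
\end{proof}

\subsection{Continuation in the coupling}

Given a coupling and $\rho\in[0,1]^k$, keep each $\omega_i^j$ with probability $\rho_j$ and otherwise replace it by a fresh sample, independently over $i$ and $j$. Let $\E_\rho$ denote expectation under the new coupling.

\begin{lemma}\label{lem:continuation}
Let $P_n(\rho)$ be a fixed polynomial in finitely many of the quantities
\[
 \chi_{n,\rho}(\theta)=\E_\rho\exp\Bigl(\ii\sum_j\theta_jF_n^j(\omega^j)\Bigr),\qquad\theta\in\R^k.
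\]
Suppose that $P_n\to0$ pointwise on $[0,\varepsilon]^k$ for some $\varepsilon>0$. If the coupling is nondegenerate, or if all the sequences are noise stable, then $P_n(1,\dots,1)\to0$.
\end{lemma}

\begin{proof}
Every coupling satisfies~\eqref{eq:nondeg} with some $r\in(0,1]$. With $\Phi^j=e^{\ii\theta_jF^j}$,
\[
 \chi_{n,\rho}(\theta)=\E\prod_j\Bigl(\sum_A\rho_j^{|A|}\Phi^j_A(\omega^j)\Bigr),
\]
and the $j$th factor is bounded by $1$ when $\rho_j\in[0,1]$. Conditional expectation given the inputs other than $\omega^j$ is a tensor product over the coordinates. It maps the functions $\Phi_A^j$ to orthogonal functions of norm at most $r^{|A|}\|\Phi_A^j\|_{L^2}$. Hence, if the other parameters lie in $[0,1]$, the coefficient of $\rho_j^d$ in $\chi_{n,\rho}(\theta)$ has modulus at most $r^d$.

As functions of $\rho_j$, the $P_n$ are therefore locally uniformly bounded in the complex disc of radius $1/r$. Apply Vitali's theorem to one variable at a time. It gives $P_n\to0$ on $[0,1]^k$ if $r<1$, and on $[0,1)^k$ in any case. Under noise stability, $\limsup_n|P_n(t,\dots,t)-P_n(1,\dots,1)|\to0$ as $t\uparrow1$, which settles the remaining case.
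\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:criterion}}\label{sec:main}

Fix $q\in(0,1)$. We call a sequence of predictors $u_n$ \emph{flat} if, for some constant $c>0$,
\begin{equation}\label{eq:flat}
 |u_n|\to c\quad\text{in probability},\qquad \E\|\partial u_n\|_4^4\to0.
\end{equation}
The sum in~\eqref{eq:lindeberg} equals $\frac q{1-q}\E\|\partial u_\theta\|_4^4$, so~\eqref{eq:lindeberg} is the second condition for $u_\theta$. Section~\ref{sec:flat} shows that a Gaussian increment produces flat predictors. Section~\ref{sec:reduction} reduces both theorems to pair factorization for flat predictors, which is proved in Section~\ref{sec:factor}.

\subsection{Consequences of a Gaussian increment}\label{sec:flat}

Let $\eta_\zeta$ be the law of $F_n$ given $\zeta$, and let $m(\zeta)$ be its smallest median. Thus $u_\theta(\zeta)=\widehat{\eta_\zeta}(\theta)$, and $D_n$ has law $\E[\eta_\zeta*\widetilde\eta_\zeta]$.

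\begin{lemma}\label{lem:flat}
Suppose that $D_n\Rightarrow\Normal(0,2s^2)$. Then $F_n$ and $m(\zeta)$ are tight. For every $\theta\in\R$, the sequence $u_\theta$ is flat, and
\begin{equation}\label{eq:location}
 u_\theta(\zeta)-e^{\ii\theta m(\zeta)-\theta^2s^2/2}\to0\quad\text{in probability}.
\end{equation}
\end{lemma}

\begin{proof}
Give the coordinates independent uniform labels in $[0,1]$, and cover $[0,1]$ by $\lceil1/(1-q)\rceil$ subintervals of length $1-q$. Resample in turn the coordinates whose labels lie in each subinterval. This writes the difference of two independent copies of $F_n$ as a sum of a fixed number of variables distributed as $D_n$. By symmetrization, $F_n$ is tight, and it tends to $0$ in probability if $s=0$. Also $\Pp(|m(\zeta)|>L)\le2\Pp(|F_n|>L)$, so $m(\zeta)$ is tight.

Corollary~\ref{cor:hardy} gives~\eqref{eq:location}, and with it the first condition in~\eqref{eq:flat}. If $s=0$, then $u_\theta\to1$, and the second condition follows from Lemma~\ref{lem:sobolev}(b).

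Let $s>0$, $\theta\ne0$ and $\varepsilon>0$, and put $B=\{a:|\partial u_\theta(a)|>\varepsilon\}$. Then
\[
 \nu(B)\le\varepsilon^{-2},\qquad\|\partial u_\theta\|_4^4\le\varepsilon^2+16\,\nu(B).
\]
So it suffices to show that $\nu(B)\to0$ in probability. Suppose not. By Corollary~\ref{cor:hardy}, Lemma~\ref{lem:sobolev}(b) and a diagonal argument, along a subsequence there are deterministic configurations $\zeta_n$ at which
\[
 \nu(B)\ge\delta>0,\qquad N_1(|u_t|^2)\to0\quad\text{for all }t\in\mathbb Q,
\]
and for which the recentered measures $\eta_{\zeta_n}$ converge to $\Normal(0,s^2)$. Subtracting $m(\zeta_n)$ from $F_n$ changes neither $B$ nor $|u_t|$. We may thus assume that $\eta_{\zeta_n}\Rightarrow\Normal(0,s^2)$.

Draw $(i,x_i)$ from $\nu$ restricted to $B$ and normalized. Let $\eta_n^+$ be the random measure $\eta_\zeta$ at $\zeta=\zeta_n^{i\to x}$. Put $Z(x)=\#\{i\in H:(i,x_i)\in B\}$. Under $\mu$, this is a sum of independent indicators with mean $\nu(B)$, so $\int e^Z\dd\mu\le C$ for a constant $C=C(\varepsilon)\ge e$. For a Borel set $G\subset\R$ with $p=\eta_{\zeta_n}(G)$, Jensen's inequality gives
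\begin{equation}\label{eq:entropy}
 \E\eta_n^+(G)=\frac1{\nu(B)}\int Z(x)\,\ind_G\bigl(F_n(\zeta_n^{H\to x})\bigr)\mu(\mathrm dx)
 \le\frac p\delta\log\frac Cp .
\end{equation}
In particular the measures $\E\eta_n^+$ are tight. Along a further subsequence, $\eta_n^+$ converges in law to a random probability measure $\eta^+$.

For rational $t$, the mean square of $|\widehat{\eta_n^+}(t)|^2-|\widehat{\eta_{\zeta_n}}(t)|^2$ is at most $\delta^{-1}N_1(|u_t|^2)^2$, which tends to $0$. Hence $|\widehat{\eta^+}(t)|^2=e^{-t^2s^2}$ for all $t$, almost surely. By Cram\'er's theorem, $\eta^+=\Normal(\Delta,s^2)$ for a random variable $\Delta$. The definition of $B$ gives $|e^{\ii\theta\Delta}-1|\ge\varepsilon$, so $|\Delta|\ge\varepsilon/|\theta|$.

Let $\xi$ be standard normal and $p_L=\Pp(s|\xi|>L)$. Passing to the limit in~\eqref{eq:entropy} with the open set $G=\{|x|>L\}$, we obtain
\[
 \Pp\bigl(s\xi>L-\varepsilon/|\theta|\bigr)\le\delta^{-1}p_L\log(C/p_L).
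\]
After division by $p_L$, the left side grows exponentially in $L$, while the right side is $O(L^2)$. This is a contradiction.
\end{proof}

\subsection{Reduction to pair factorization}\label{sec:reduction}

Take any coupling of $k$ inputs. For each $i$ independently, with probability $1-q$, hide coordinate $i$ in all the inputs at once. We call the result $(\zeta^1,\dots,\zeta^k)$ an \emph{erased coupling}. Repeating some of the $\zeta^j$ gives another erased coupling.

\begin{proposition}\label{prop:factor}
If $u^1,\dots,u^k$ are flat sequences of predictors, then under every erased coupling
\begin{equation}\label{eq:factor}
 \K\bigl(u^1(\zeta^1),\dots,u^k(\zeta^k)\bigr)\longrightarrow0.
\end{equation}
\end{proposition}

We first derive the theorems from this proposition. Let $u_\theta^j$ be the predictor of $e^{\ii\theta F^j}$. If $\rho\in[0,q/k]^k$, then under $\E_\rho$ all $k$ copies of a coordinate are refreshed with probability at least $1-q$. Their joint law is thus $(1-q)\bigotimes_j\mu_i^j+q\lambda_i$, where $\lambda_i$ is a probability measure with marginals $\mu_i^j$. For the erased coupling built from the $\lambda_i$, it follows that
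\begin{equation}\label{eq:weak}
 \chi_{n,\rho}(\theta)=\E\prod_ju^j_{\theta_j}(\zeta^j),\qquad\theta\in\R^k.
\end{equation}
Proposition~\ref{prop:factor} and Lemma~\ref{lem:continuation} now give the following.

\begin{corollary}\label{cor:factor}
Suppose that $u^1_{\theta_1},\dots,u^k_{\theta_k}$ are flat. If the coupling is nondegenerate, or if the sequences $(F_n^j)$ are noise stable, then
\[
 \K\bigl(e^{\ii\theta_1F_n^1(\omega^1)},\dots,e^{\ii\theta_kF_n^k(\omega^k)}\bigr)\longrightarrow0.
\]
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume first that the hypothesis holds at the same level $q$ for all $j$. Passing to a subsequence, we may assume that the $j$th increment converges to $\Normal(0,2s_j^2)$. Tightness then follows from Lemma~\ref{lem:flat}.

Fix $\rho\in[0,q/k]^k$, and take the erased coupling in~\eqref{eq:weak}. The vector $M=(m^j(\zeta^j))_{j\le k}$ of conditional medians is tight. Apply Proposition~\ref{prop:factor} with each $\zeta^j$ repeated three times, to the predictors $u^j_{\alpha_j},u^j_{\beta_j},u^j_{\gamma_j}$. By~\eqref{eq:location} and the homogeneity of $\K$, every subsequential limit of $M$ satisfies Lemma~\ref{lem:cube}(b). So $M$ is asymptotically Gaussian. By~\eqref{eq:location} and~\eqref{eq:weak},
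\[
 \chi_{n,\rho}(\theta)=e^{-\sum_j\theta_j^2s_j^2/2}\,\E e^{\ii\langle\theta,M\rangle}+o(1).
\]

Fix $\alpha,\beta,\gamma\in\R^k$, and let $P_n(\rho)$ be the difference of the two sides of Lemma~\ref{lem:cube}(a) for $\chi=\chi_{n,\rho}$. We have just shown that $P_n\to0$ on $[0,q/k]^k$. Lemma~\ref{lem:continuation} gives $P_n(1,\dots,1)\to0$. Every subsequential limit of $(F_n^j(\omega^j))_{j\le k}$ therefore satisfies Lemma~\ref{lem:cube}(a), and is Gaussian.

Finally, the pair $(\omega^{(1)},\omega^{(2)})$ at level $1/2$ is a nondegenerate coupling. By the case just proved, a sequence with an asymptotically Gaussian increment at some level also has one at level $1/2$. So the levels may always be taken equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We may pass to a subsequence along which $(D_n,D_n')$ converges in law. Conditioning on $\zeta$ gives
\begin{equation}\label{eq:four}
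 \E e^{\ii\theta D_n+\ii\theta'D_n'}=\E\bigl[|u_\theta|^2|u_{\theta'}|^2\bigr].
\end{equation}
If $D_n$ is asymptotically Gaussian, both conditions follow from Lemma~\ref{lem:flat} and~\eqref{eq:four}.

Conversely, independence in the limit and~\eqref{eq:four} give $\Var|u_\theta|^2\to0$. So $|u_\theta|^2$ converges in probability to $\lim\E e^{\ii\theta D_n}$, which is positive for small $\theta$. By~\eqref{eq:lindeberg}, $u_\theta$ is flat for such $\theta$. Apply Corollary~\ref{cor:factor} to three copies of $\omega^{(1)}$ and three copies of $\omega^{(2)}$. By Lemma~\ref{lem:cube}(b), the pair $(F_n(\omega^{(1)}),F_n(\omega^{(2)}))$ is asymptotically Gaussian.
\end{proof}

\subsection{Proof of \eqref{eq:factor}}\label{sec:factor}

In the next two lemmas, $u$ is a flat sequence of predictors of functions $\Phi$, and
\[
 \kappa(a)=\|\partial^2u(a,\cdot)\|_2 .
\]
We first extend the second condition in~\eqref{eq:flat} to second derivatives.

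\begin{lemma}\label{lem:kappa}
$\E\|\kappa\|_4^4\to0$.
\end{lemma}

\begin{proof}
Put $v(i,x_i,\zeta)=u(\zeta^{i\to x})-u(\zeta^{i\to*})$. For $t\in[0,1)$, let $\pi_t$ be the product of $\sum_{i\in I}\mu_i$ with the law of $\zeta$ at level $t$, and let $J_t=\int|v|^4\dd\pi_t$. Since $v$ does not depend on $\zeta_i$, we have $(1-q)J_q=\E\|\partial u\|_4^4\to0$. As further coordinates are revealed, $v$ evolves as a martingale. Hence $J_t$ is nondecreasing in $t$.

Take $t=(1+q)/2$. For complex $z$, define
\[
 v^z(i,x_i,\zeta)=\sum_{A\subset I\setminus(H\cup\{i\})}z^{|A|}\,\Phi_{A\cup\{i\}}(\zeta^{i\to x}),
 \qquad f_n(z)=\int v^z\,\bar v\,|v|^2\dd\pi_t .
\]
Then $v^1=v$ and $f_n(1)=J_t$. For $t|z|^2<1$, orthogonality gives
\[
 \int|v^z|^2\dd\pi_t=\sum_{A\ne\emptyset}|A|\,(t|z|^2)^{|A|-1}\,\E|\Phi_A|^2\le\frac1{1-t|z|^2}.
\]
Since $|v|\le2$, the polynomials $f_n$ are locally uniformly bounded in the disc $|z|<t^{-1/2}$, and $J_t$ is bounded.

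For $0\le z\le q/t$, the function $v^z$ is the average of $v$ after each visible coordinate is hidden with probability $1-z$. So $\int|v^z|^4\dd\pi_t\le J_{zt}\le J_q$, and H\"older's inequality gives $f_n(z)\to0$. By Vitali's theorem, $J_t\to0$.

Now let $\zeta$ have level $q$. Revealing each hidden coordinate with probability $1/2$ gives a configuration $\zeta'$ of level $t$. For $a=(i,x_i)$ with $i\in H(\zeta)$, orthogonality of the functions $\partial_{A\cup\{i\}}u$, with $x_i$ fixed, gives $\E[|v(a,\zeta')|^2\mid\zeta]\ge\kappa(a)^2/2$. Hence $\E\|\kappa\|_4^4\le4J_t$.
\end{proof}

The next lemma is the main step. The kernel in it is a discrete form of $u^2\,\nabla^2\log u$.

\begin{lemma}\label{lem:hessian}
The kernel $T=u\,\partial^2u-\partial u\otimes\partial u$ satisfies $\|T\|_\op\to0$ in probability.
\end{lemma}

\begin{proof}
Suppose not. By Lemmas~\ref{lem:sobolev}(b) and~\ref{lem:kappa}, along a subsequence there are deterministic configurations $\zeta_n$ at which $\|T\|_\op$ stays bounded away from $0$, while
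\[
 |u|\to c,\qquad\|\partial u\|_4+\|\kappa\|_4\to0,\qquad N_d(|u|^2)\to0\quad(d\ge1).
\]
We work at these configurations. The real and imaginary parts of $T$ are symmetric. So there are real functions $h=h_n$ with $\|h\|_2\le1$ such that
\[
 T(h,h)=\iint T(a,b)h(a)h(b)\,\nu(\mathrm da)\,\nu(\mathrm db)
\]
stays bounded away from $0$.

We have $\|T(a,\cdot)\|_2\le\kappa(a)+|\partial u(a)|$ and $\nu(|h|>\varepsilon)\le\varepsilon^{-2}$. Replacing $h$ by $h\ind_{\{|h|\le\varepsilon\}}$ thus changes $T(h,h)$ by at most $2\varepsilon^{-1/2}(\|\kappa\|_4+\|\partial u\|_4)$. Letting $\varepsilon\to0$ slowly, we may assume that $\|h\|_\infty\to0$. Since $T$ is centered in each variable, we may also assume that each $h_i=h(i,\cdot)$ has $\mu_i$-mean zero.

Put $h_A(x)=\prod_{i\in A}h_i(x_i)$, and define
\[
 U_n(z)=\int\Phi(\zeta_n^{H\to x})\prod_{i\in H}\bigl(1+zh_i(x_i)\bigr)\mu(\mathrm dx)
 =\sum_{A\subset H}b_Az^{|A|},\qquad b_A=\int\partial_Au\;h_A\dd\mu .
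\]
If $|z|\,\|h\|_\infty\le1/2$, then $|1+zh_i|\le1+h_i\operatorname{Re}z+h_i^2(\operatorname{Im}z)^2$, and so $|U_n(z)|\le e^{(\operatorname{Im}z)^2}$. By Montel's theorem, a subsequence of $U_n$ converges locally uniformly to an entire function $U$ with
\begin{equation}\label{eq:growth}
 |U(z)|\le e^{(\operatorname{Im}z)^2},\qquad|U(0)|=c.
\end{equation}

We claim that $U(z)\overline{U(\bar z)}=c^2$ for all $z$. For $d\ge1$, the coefficient of $z^d$ in $U_n(z)\overline{U_n(\bar z)}$ is
\[
 \Sigma_1=\sum_{|B|+|C|=d}b_B\overline{b_C}.
\]
By the product rule~\eqref{eq:leibniz},
\[
 \Sigma_2:=\sum_{|B\cup C|=d}\int\partial_Bu\;\overline{\partial_Cu}\;h_{B\cup C}\dd\mu
 =\sum_{|A|=d}\int\partial_A(|u|^2)\,h_A\dd\mu .
\]
Since $\sum_A\int h_A^2\dd\mu=\prod_i(1+\int h_i^2\dd\mu_i)\le e$, we get $|\Sigma_2|\le\sqrt e\,N_d(|u|^2)\to0$.

Disjoint pairs $(B,C)$ contribute equally to $\Sigma_1$ and $\Sigma_2$. To bound the other terms, set
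\[
 f_G(x_G)=\sum_{B\supset G,\ |B|\le d}\int|\partial_Bu|\,|h_{B\setminus G}|\prod_{i\in B\setminus G}\mu_i(\mathrm dx_i).
\]
By Cauchy--Schwarz and~\eqref{eq:bessel},
\[
 \sum_G\int f_G^2\dd\mu\le e\sum_{|B|\le d}2^{|B|}\int|\partial_Bu|^2\dd\mu\le e\,2^d .
\]
The pairs with $B\cap C=G$ contribute at most $(\int|h_G|f_G\dd\mu)^2$ to $\Sigma_1$ and at most $\int|h_G|f_G^2\dd\mu$ to $\Sigma_2$, in absolute value. Summing over $G\ne\emptyset$ gives $|\Sigma_1-\Sigma_2|\le e\,2^{d+1}\|h\|_\infty$ for large $n$. Hence $\Sigma_1\to0$, and the claim follows.

Thus $U$ has no zeros, has order at most two, and has modulus $c$ on $\R$. By Hadamard's factorization theorem, $U(z)=U(0)\exp(\ii\beta z+\ii\gamma z^2)$ with $\beta,\gamma$ real. By~\eqref{eq:growth}, $|U(x+\ii)|=c\,e^{-\beta-2\gamma x}$ is bounded for $x\in\R$, so $\gamma=0$. Consequently
\[
 T(h,h)=U_n(0)U_n''(0)-U_n'(0)^2\longrightarrow U(0)U''(0)-U'(0)^2=0,
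\]
which contradicts the choice of $h$.
\end{proof}

We return to the flat sequences $u^1,\dots,u^k$. Let $\lambda_i$ be the joint law of $(\omega_i^1,\dots,\omega_i^k)$, and let $\lambda_i^0$ be the product of its marginals. For $t\in[0,1]$, let $\E^t$ and $\Var^t$ refer to the erased coupling built from $(1-t)\lambda_i^0+t\lambda_i$. The law of each single $\zeta^j$ does not depend on $t$. From now on, $u^j$ and its derivatives are evaluated at $\zeta^j$. For $j<l$, define
\[
 [f,f']_{jl}=\sum_{i\in H}\int f(i,y^j)f'(i,y^l)\,\lambda_i(\mathrm dy),\qquad
 g^j=\overline{u^j}\,\partial u^j,\qquad\Gamma_{jl}=[g^j,g^l]_{jl}.
\]
Then $|[f,f']_{jl}|\le\|f\|_2\|f'\|_2$, so $|\Gamma_{jl}|\le1$.

\begin{lemma}\label{lem:variance}
$\sup_{t\in[0,1]}\Var^t\Gamma_{jl}\to0$.
\end{lemma}

\begin{proof}
Consider one flat sequence $u$, and let $g=\bar u\,\partial u$. Revealing a point $a=(i,x_i)$ turns $g$ into a function $g+S(a,\cdot)$, which we set to zero on the coordinate $i$ that is no longer hidden. For $b=(i',x_{i'})$,
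\begin{align*}
 S(a,b)={}&\Bigl(\bar u\,\partial^2u(a,b)+\overline{\partial u(a)}\,\partial u(b)\Bigr)
 +\overline{\partial u(a)}\,\partial^2u(a,b)\\
 &-\ind_{\{i=i'\}}\,\overline{\bigl(u+\partial u(a)\bigr)}\,\partial u(b).
\end{align*}
The first kernel, multiplied by $u$, equals
\[
 \bar u\,T+\bigl(\partial(|u|^2)-|\partial u|^2\bigr)\otimes\partial u .
\]
This has operator norm at most $\|T\|_\op+N_1(|u|^2)+\|\partial u\|_4^2$. The second kernel has Hilbert--Schmidt norm at most $\|\partial u\|_4\|\kappa\|_4$. The third is block diagonal. Since $|u+\partial u(a)|\le1$, its operator norm is at most $\max_i\|\partial u(i,\cdot)\|_{L^2(\mu_i)}\le\|\partial u\|_4$. As $|u|\to c>0$, the preceding lemmas give $\|S\|_\op\to0$ in probability.

The row norms $\ell(a)=\|S(a,\cdot)\|_2$ satisfy
\[
 \ell(a)\le\kappa(a)+|\partial u(a)|+\|\partial u(i,\cdot)\|_{L^2(\mu_i)}.
\]
Hence $\|S\|_\op\le\|\ell\|_2\le4$ and $\|\ell\|_4\le\|\kappa\|_4+2\|\partial u\|_4$. We conclude that
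\begin{equation}\label{eq:S}
 \E\|S\|_\op^2\to0,\qquad\E\|\ell\|_4^4\to0.
\end{equation}

Now reveal a coordinate $i\in H$ in all the inputs, with values $y=(y^1,\dots,y^k)$. Writing $a^j=(i,y^j)$, the change in $\Gamma_{jl}$ is
\[
 [S^j(a^j,\cdot),g^l]_{jl}+[g^j,S^l(a^l,\cdot)]_{jl}+[S^j(a^j,\cdot),S^l(a^l,\cdot)]_{jl}.
\]
The first term is the operator $S^j$ applied to a function of norm at most one and evaluated at $a^j$. The second term is similar. Therefore, whatever the value of $t$,
\[
 N_1(\Gamma_{jl})\le\|S^j\|_\op+\|S^l\|_\op+\|\ell^j\|_4\|\ell^l\|_4 .
\]
Apply Lemma~\ref{lem:sobolev}(a) on the product space of the coupling, and use~\eqref{eq:S} and Cauchy--Schwarz. The resulting bound does not depend on $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:factor}]
Let $\Psi(t)=\E^t\prod_ju^j$. At $t=0$, filling the hidden coordinates independently produces independent inputs, so $\Psi(0)=\prod_j\E u^j$. Differentiating the product measure gives
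\[
 \Psi'(t)=\frac q{1-q}\,\E^t\sum_{i\in H}\int\prod_j\bigl(u^j+\partial u^j(i,y^j)\bigr)\,(\lambda_i-\lambda_i^0)(\mathrm dy).
\]
Expand the product. Terms with at most one derivative vanish, because $\lambda_i$ and $\lambda_i^0$ have the same marginals. Terms with two derivatives have integral zero under $\lambda_i^0$. Terms with three or more derivatives contribute at most a constant times $\sum_j\E\|\partial u^j\|_3^3\le\sum_j\E\|\partial u^j\|_4^2$, which tends to $0$. Thus, uniformly in $t$,
\[
 \Psi'(t)=\frac q{1-q}\sum_{j<l}\E^t\Bigl[[\partial u^j,\partial u^l]_{jl}\prod_{j'\ne j,l}u^{j'}\Bigr]+o(1).
\]

Let $c_j>0$ be the limit of $|u^j|$. Since $u^ju^l\,\Gamma_{jl}=|u^j|^2|u^l|^2\,[\partial u^j,\partial u^l]_{jl}$, Lemma~\ref{lem:variance} gives, again uniformly in $t$,
\[
 \Psi'(t)=\Psi(t)\sum_{j<l}\gamma_{jl}(t)+o(1),\qquad
 \gamma_{jl}(t)=\frac{q\,\E^t\Gamma_{jl}}{(1-q)\,c_j^2c_l^2}.
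\]
The coefficients $\gamma_{jl}$ are bounded uniformly in $n$ and $t$. With $B_{jl}=\exp\int_0^1\gamma_{jl}(t)\dd t$, integration yields
\[
 \E\prod_ju^j=\prod_j\E u^j\prod_{j<l}B_{jl}+o(1).
\]
The number $B_{jl}$ involves only the inputs $j$ and $l$. The same computation for these two inputs alone gives $\E[u^ju^l]=\E u^j\,\E u^l\,B_{jl}+o(1)$. Substituting both formulas into $\K$ proves~\eqref{eq:factor}.
\end{proof}

\section{Isotropic fields}\label{sec:iso}

Let $X$ be a continuous isotropic field on $\Sph$. We take a jointly measurable modification, and regard $\R^n$ as a subspace of $\ell^2$. The law of $(X(\tau_j))_{j\le k}$ depends only on the Gram matrix $R$ of the points $\tau_j$, and the same holds a.s.\ for its conditional law given $\I$. Taking the columns of $R^{1/2}$ as the points shows that the law depends continuously on $R$.

We turn $X$ into a function of independent variables. Let $\omega$ be an $n\times n^2$ array of independent $\Normal(0,n^{-2})$ variables, independent of $X$. Let $W(\omega)\in\R^n$ be its vector of row sums, and put
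\[
 F_n(\omega)=X\bigl(W(\omega)/|W(\omega)|\bigr).
\]
We apply Corollary~\ref{cor:factor} with $X$ held fixed. No centering is needed there, by the homogeneity of $\K$.

Given points $\tau_1,\dots,\tau_k\in\Sph$ with Gram matrix $R$, couple $k$ arrays so that each vector $(\omega_i^1,\dots,\omega_i^k)$ has law $\Normal(0,n^{-2}R)$. If the points are linearly independent, this coupling is nondegenerate. Indeed, by expansion in Hermite polynomials, \eqref{eq:nondeg} holds with $r$ equal to the largest length of the projection of one $\tau_j$ on the span of the others.

\begin{lemma}\label{lem:ergodic}
Under this coupling, for every bounded continuous $f$ on $\R^k$,
\[
 \E\bigl[f(F_n(\omega^1),\dots,F_n(\omega^k))\mid X\bigr]\longrightarrow
 \E\bigl[f(X(\tau_1),\dots,X(\tau_k))\mid\I\bigr]\qquad\text{in }L^2 .
\]
\end{lemma}

\begin{proof}
By continuity of $X$, the orthogonal group acts strongly continuously on the square integrable functions of $X$. Averaging over $O(n)$ is the orthogonal projection $\Pi_n$ onto the $O(n)$-invariant functions. The union of the groups $O(n)$ is strongly dense in the orthogonal group. Hence the decreasing projections $\Pi_n$ converge strongly to $\E[\,\cdot\mid\I]$.

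Let $Y(R)$ be the value of $f(X(\cdot),\dots,X(\cdot))$ at the columns of $R^{1/2}$. The vectors $W(\omega^j)/|W(\omega^j)|$ have an $O(n)$-invariant joint law, and their Gram matrix $R_n$ tends to $R$ in probability. For $n\ge k$, the left side is therefore the average of $\Pi_nY(R_n)$ over $R_n$. The lemma follows because $Y$ is bounded and continuous as a map into $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isotropic}]
Assume (i). Take an infinite sequence of unit vectors with pairwise inner products $q$. The values of $X$ along it are exchangeable, with some directing measure $\eta$. Corollary~\ref{cor:hardy}, applied to the constant sequence $\eta$, shows that $\eta*\widetilde\eta$ is deterministic. Given $\eta$, the two increments are independent with this law. This proves (ii).

Assume (ii). We first check that the predictors $u_\theta$ of $e^{\ii\theta F_n}$ at level $q$ are flat for small $\theta$. The Gram matrix of the normalized vectors $W(\omega^{(1)}),\dots,W(\omega^{(4)})$ tends in probability to that of $\sigma_1,\dots,\sigma_4$. Averaging~\eqref{eq:four} over $X$ and using (ii), we find that
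\begin{equation}\label{eq:annealed}
 |u_\theta|^2\longrightarrow\E e^{\ii\theta(X(\sigma_1)-X(\sigma_2))}
\end{equation}
in $L^2$ of the joint law of $X$ and $\zeta$. The limit is positive for $|\theta|\le\theta_0$, for some $\theta_0>0$.

For the second condition in~\eqref{eq:flat}, fix an entry $i$ of the array. Outside an event of probability $O(e^{-\delta n^2})$, with $\delta>0$, at least $(1-q)n^2/2$ other entries of its row are hidden. Their sum is Gaussian with variance at least $(1-q)/2$. Comparing translates of its density in $L^1$ gives
\[
 |u_\theta(\zeta^{i\to x})-u_\theta(\zeta^{i\to*})|\le C_q\,(|x_i|+n^{-1}).
\]
There are $n^3$ entries. So for every realization of $X$,
\[
 \E\bigl[\|\partial u_\theta\|_4^4\mid X\bigr]\le C_q'\,n^3\bigl(n^{-4}+e^{-\delta n^2}\bigr)\longrightarrow0 .
\]

Fix $\theta_1,\dots,\theta_k\in[-\theta_0,\theta_0]$. By~\eqref{eq:annealed} and the last estimate, there is a subsequence along which all the $u_{\theta_j}$ are flat for almost every realization of $X$. Let $\K_\I$ denote $\K$ formed with conditional expectations given $\I$. For linearly independent $\tau_1,\dots,\tau_k$, Corollary~\ref{cor:factor} and Lemma~\ref{lem:ergodic} give
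\[
 \K_\I\bigl(e^{\ii\theta_1X(\tau_1)},\dots,e^{\ii\theta_kX(\tau_k)}\bigr)=0\qquad\text{a.s.}
\]
By continuity of $X$, this extends to all finite tuples of points, including tuples with repetitions.

Fix a tuple and a regular conditional law of the corresponding values of $X$ given $\I$. Almost surely, this law satisfies Lemma~\ref{lem:cube}(b) for all small rational arguments, and hence for all small arguments. It is therefore Gaussian.

Exchanging $\sigma_1$ and $\sigma_2$ shows that the two increments in (ii) are conditionally centered and uncorrelated. They are thus conditionally independent with a common law $\Normal(0,V)$. Their unconditional independence gives $\E e^{-V}=(\E e^{-V/2})^2$, so $V$ is constant. This proves (iii).

Finally, under (iii) the increment is conditionally Gaussian, centered by symmetry, and of constant variance. This gives (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pairs}]
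We use Schoenberg's theorem~\cite{Schoenberg}: a continuous real function of $\langle\sigma,\tau\rangle$ is positive definite on $\Sph$ if and only if it is a power series with nonnegative summable coefficients.

Assume (ii), and suppose for now only that $X(\sigma)-X(\tau)$ is Gaussian when $\langle\sigma,\tau\rangle\in Q$. By Theorem~\ref{thm:isotropic}, $X$ is Gaussian given $\I$. Let $V(t)$ be the conditional variance of an increment with $\langle\sigma,\tau\rangle=t$. It is constant for $t\in Q$. For $B\in\I$, Schoenberg's theorem shows that
\[
 f_B(t)=\E\bigl[\ind_B\,e^{\ii(X(\sigma)-X(\tau))}\bigr]=\E\bigl[\ind_B\,e^{-V(t)/2}\bigr]
\]
is an absolutely convergent power series on $[-1,1]$. Hence $f_B(t)-\Pp(B)\,\E e^{-V(t)/2}$ extends to a bounded analytic function on the unit disc. It vanishes on $Q$, which violates the Blaschke condition, so it vanishes identically. Since $B$ is arbitrary, $V(t)$ is deterministic for every $t\in[-1,1]$. The increments of $X$ are therefore jointly Gaussian and independent of $\I$.

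Let $e_1,e_2,\dots$ be the standard basis of $\ell^2$. The variables $X(e_j)$ have the increments of an i.i.d.\ Gaussian sequence, so their averages converge in probability to some $Z$. This limit is invariant under every $O(n)$, hence $\I$-measurable. The field $X-Z$ is a limit of averages of increments, so it is Gaussian and independent of $Z$. Under the hypothesis in (i), $X(\sigma)$ is Gaussian too. Then $Z$ is Gaussian by Cram\'er's theorem, and so is the field $X$.

Conversely, suppose that $\sum_{q\in Q}(1-q)<\infty$. Let
\[
 b(z)=\prod_{q\in Q}\frac{q-z}{1-qz},\qquad f(z)=z(1-z)^2b(z)=\sum_df_dz^d .
\]
In the unit disc, $|b'(z)|\le\sum_{q\in Q}(1-q^2)|1-qz|^{-2}$ and $|1-z|\le2|1-qz|$. So $f'$ is bounded, and the real coefficients $f_d$ are absolutely summable. The two series $\sum_d\max(\pm f_d,0)\,t^d$ are distinct covariance functions that agree on $Q\cup\{1\}$. Choose between the corresponding centered Gaussian fields by a fair coin. The resulting field has Gaussian pairs at every inner product in $Q$. At any $t$ with $f(t)\ne0$, its increment is a mixture of two different centered normal laws, and is not Gaussian.
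\end{proof}

\begin{corollary}\label{cor:euclid}
Let $(X(x))_{x\in\ell^2}$ be continuous in probability, and suppose that the joint law of its increments is invariant under translations and orthogonal maps. If each single increment $X(x)-X(y)$ is Gaussian, then the increments are jointly Gaussian. In particular, L\'evy's Brownian motion is the only such field with $X(0)=0$ and $X(x)\sim\Normal(0,|x|)$.
\end{corollary}

\begin{proof}
For $z\in\ell^2$ and $r>0$, the field $\sigma\mapsto X(z+r\sigma)-X(z)$ is isotropic on $\Sph$. By the first part of the preceding proof, its increments are jointly Gaussian. Every affinely independent finite set lies on a sphere, and every finite tuple is a limit of affinely independent ones.
\end{proof}

\begin{remark}\label{rem:sharp}
(i) A Gaussian pair at inner product $q\in[-1,0]$ does not force Gaussianity, even for ergodic fields. Let $G,G'$ be independent centered Gaussian fields with covariance $\xi(t)=(|q|t+t^2)/(1+|q|)$, and put $X=|G|\operatorname{sign}G'$. The restrictions of $X$ to orthogonal subspaces are independent, so $X$ is ergodic. Since $\xi(q)=0$, its values at two points with inner product $q$ are independent standard normal variables. If $X$ were Gaussian, the identity $X^2=G^2$ would force its correlation to have modulus $|\xi|$. But this modulus is at most $\frac2\pi|\arcsin\xi|$, which is smaller than $|\xi|$ when $0<|\xi|<1$.

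(ii) On a sphere of finite positive dimension, a pairwise Gaussian isotropic field need not be Gaussian. Let $\xi$ be a standard Gaussian vector in the space of polynomials of degree at most $L$ on the sphere, with the $L^2$ inner product. Write its value at $\sigma$ as $\langle\xi,e(\sigma)\rangle$. For large $L$, the vectors $\alpha e(\sigma)+\beta e(\tau)$ form a semialgebraic cone of positive codimension. So a nonzero homogeneous polynomial vanishes on them. Its square, averaged over rotations, is an invariant polynomial $P$ with the same property. Add $\varepsilon P(\nabla)\psi$ to the density of $\xi$, where $\psi$ is a radial bump function and $\varepsilon$ is small. This changes the law of the field, but preserves isotropy and all two-point marginals.
\end{remark}

\end{document}
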